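# Korevaar–Schoen $p$-energy forms on self-similar sets without subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajino and Shimizu constructed Korevaar–Schoen $p$-energy forms as subsequential limits of Besov-type functionals. We remove the subsequence on a class of self-similar sets that contains all generalized Sierpiński carpets, for every $p\in(1,\infty)$. The logarithmic means of the functionals converge to a self-similar form, and an exact Bourgain–Brezis–Mironescu formula holds. On carpets and homothetic nested fractals, the functionals themselves are asymptotically log-periodic. We also construct a post-critically finite set with a Korevaar–Schoen form that is not self-similar.

## 1 Introduction

Let $p\in(1,\infty)$, and let $(K,d)$ be a compact metric space with a Borel probability measure $m$ of full support. This article concerns the behaviour as $r\downarrow0$ of
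$$E_{p,s}(u,r):=\int_K\frac1{m(B(x,r))}\int_{B(x,r)}\frac{|u(x)-u(y)|^p}{r^{ps}}\,m(dy)\,m(dx).\tag{1.1}$$
Set $\mathcal N(u):=\sup_{r>0}E_{p,s}(u,r)$ and $\mathcal F:=\{u\in L^p(K,m)\mid\mathcal N(u)<\infty\}$. The critical exponent $s_p$ is the supremum of those $s$ for which $\mathcal F$ contains a non-constant function. Baudoin [Bau] introduced the *weak monotonicity* condition
$$\mathcal N(u)\le C\liminf_{r\downarrow0}E_{p,s}(u,r),\qquad u\in\mathcal F.\tag{WM}$$

Under (WM), Kajino and Shimizu [KS, Theorem 3.8] proved that every sequence of radii tending to $0$ has a subsequence along which (1.1) converges for all $u\in\mathcal F$. The limits are the *Korevaar–Schoen $p$-energy forms*. To obtain a self-similar form they modify the kernels and extract a second subsequence [KS, Theorems 5.38 and 6.18]. After [KS, Theorem 6.17] they leave open whether the Korevaar–Schoen forms themselves are self-similar.

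By recent work of Murugan [Mur], (WM) holds on all generalized Sierpiński carpets. Yang [Yan] proved uniqueness of the self-similar $p$-energy on the standard planar carpet. Cao, Jiao and Qiu [CJQ] proved convergence of the discrete renormalization on nested fractals. For (1.1) and for the Gagliardo seminorms on fractals, the general results known to us give only comparability of upper and lower limits [Bau, GYZ, Shi]. For $p=1$, oscillations were found in [AB].

Our first main result, Theorem 3.3, applies to self-similar sets satisfying (WM) and two conditions on the junctions of cells. It shows that the limits
$$\lim_{r\downarrow0}\frac1{\log(1/r)}\int_r^1E_{p,s}(u,\varrho)\,\frac{d\varrho}\varrho,\qquad \lim_{\sigma\uparrow s}\,(s-\sigma)\iint\frac{|u(x)-u(y)|^p}{d(x,y)^{Q+p\sigma}}\,dm\,dm\tag{1.2}$$
exist for every $u\in\mathcal F$ and are self-similar $p$-energy forms. Here $Q$ is the dimension of $K$. No uniqueness theorem is used, and the result covers every generalized Sierpiński carpet, the Menger sponge included, for every $p$.

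Our second main result, Theorem 5.1, removes the averaging. Let $K$ be a carpet, or a nested fractal generated by homotheties, with ratio $1/L$. Then there is $k\in\mathbb N$ such that $\lim_nE_{p,s_p}(u,rL^{-kn})$ exists for all $u\in\mathcal F$ and $r>0$. If $K$ is nested, or $p=2$, or $Q<2s_p$ (as for all planar carpets), then
$$E_{p,s_p}(u,r)=\bigl(\Phi(\log(1/r))+o(1)\bigr)\,\mathcal E(u),\tag{1.3}$$
where $\mathcal E$ is self-similar and $\Phi$ is $(\log L)$-periodic and independent of $u$. In these cases all Korevaar–Schoen forms are proportional and self-similar. In the generality of [KS, Section 6], however, the open question has a negative answer (Theorem 6.1).

We have not proved that $k=1$ for the remaining carpets. This would follow if the fibres in Section 5.2 were one-dimensional, which is open even for $p=2$ [EM].

The main new step is Proposition 2.2: weak monotonicity forces the normalized blow-ups of a function to be tight in the *norm* topology. Such blow-ups go back to Kusuoka [Kus], and Step 2 of that proof is in the spirit of the theory of equicontinuous Markov operators [LS]. Section 5 adapts the comparison principle of [BBKT], the folding of flows of [BB], and Hino's bound on the martingale dimension [Hin]. Combining index one with a zero–one law is Yang's strategy [Yan]. On the standard carpet, his theorem gives another route to (1.2) once the junctions are controlled.

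Section 2 contains an abstract ergodic theorem, which Section 3 applies to (1.1). Section 4 verifies the hypotheses for carpets and nested fractals. Section 5 proves periodicity, and Section 6 gives the counterexample.

**Notation.** A *$p$-form* is the $p$-th power of a seminorm. We write $u_A$ for the $m$-average of $u$ on $A$, and $p':=p/(p-1)$. The symbols $\lesssim$ and $\asymp$ hide inessential constants. For a finite set $S$, let $W_n:=S^n$, $W_*:=\bigcup_{n\ge0}W_n$ and $\Sigma:=S^{\mathbb N}$. The cylinder of $w$ is $\Sigma_w$, and $[\omega]_n$ is the prefix of $\omega$ of length $n$.

## 2 An ergodic theorem for self-similar families of $p$-forms

In this section we fix a separable reflexive Banach space $X$, a finite set $S$, bounded operators $T_i$ on $X$ and numbers $\ell_i>0$ for $i\in S$. Put $\bar\ell:=\max_i\ell_i$, $T_w:=T_{w_n}\cdots T_{w_1}$ and $\ell_w:=\sum_j\ell_{w_j}$.

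Let $\Lambda_t$ be the set of words $w$ with $\ell_w\ge t$ such that no proper prefix has this property. Thus $\Lambda_t=\{\emptyset\}$ for $t\le0$, and for $t,\tau\ge0$,
$$\Lambda_{t+\tau}=\{vw\mid v\in\Lambda_\tau,\ w\in\Lambda_{t-a_v}\},\qquad a_v:=\ell_v-\tau\in[0,\bar\ell].\tag{2.1}$$

**Assumption 2.1.** There is a compact operator $R$ from $X$ into an $L^p$-space such that $J(u):=\|Ru\|_{L^p}^p$ and $J_t(u):=\sum_{w\in\Lambda_t}J(T_wu)$ satisfy
$$\sup_tJ_t(u)\lesssim\|u\|^p\lesssim\liminf_{t\to\infty}J_t(u),\qquad u\in X.$$

Set $\bar J_N:=\frac1N\int_0^NJ_t\,dt$. By separability, $\mathcal E:=\lim_k\bar J_{N_k}$ exists pointwise along some $N_k\to\infty$. Clarkson's inequalities pass to the limit, so $\mathcal E^{1/p}$ is an equivalent uniformly convex norm. We use it as $\|\cdot\|$ from now on. Since $J_t=\sum_iJ_{t-\ell_i}\circ T_i$ for $t>0$, we have $\mathcal E=\sum_i\mathcal E\circ T_i$. Hence
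$$\|u\|^p=\sum_{w\in\Lambda_t}\|T_wu\|^p\quad\text{for all }t.\tag{2.2}$$

**Proposition 2.2.** *Suppose that Assumption 2.1 holds. For any $u\in X$ and $\varepsilon>0$ there are a finite-dimensional subspace $Y$ and vectors $y_w\in Y$, $w\in W_*$, with $\sup_t\sum_{w\in\Lambda_t}\|T_wu-y_w\|^p\le\varepsilon^p$.*

*Proof.* Let $\|u\|=1$. Omitting zero terms, define probability measures on the unit sphere by
$$\pi_\tau:=\sum_{v\in\Lambda_\tau}\|T_vu\|^p\,\delta_{T_vu/\|T_vu\|},\qquad\nu_k:=\frac1{N_k}\int_0^{N_k}\pi_\tau\,d\tau.$$
The closed unit ball is compact and metrizable in the weak topology. We may therefore assume that $\nu_k\to\nu$ as measures on this compact space.

*Step 1: no norm is lost.* By (2.1) and (2.2), uniformly in $\tau$,
$$\int\bar J_N\,d\pi_\tau=\frac1N\int_0^NJ_{\tau+t}(u)\,dt+O(1/N).$$
The function $\bar J_N$ is weakly continuous on the ball, so averaging in $\tau$ gives $\int\bar J_N\,d\nu=1+O(1/N)$. Taking $N=N_k\to\infty$, we get $\int\|x\|^p\,\nu(dx)=1$.

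Thus $\nu$ is carried by the unit sphere, on which the weak and norm topologies agree by uniform convexity. By the portmanteau theorem, $\int f\,d\nu_k\to\int f\,d\nu$ for every bounded norm-continuous $f$ on the sphere.

*Step 2: the assertion holds on $\operatorname{supp}\nu$.* For finite-dimensional $Y$ put
$$D_t^Y(x):=\sum_{w\in\Lambda_t}\operatorname{dist}(T_wx,Y)^p,\qquad\vartheta(x):=\inf_Y\sup_tD^Y_t(x)^{1/p}.$$
Both $(D_t^Y)^{1/p}$ and $\vartheta$ are homogeneous and $1$-Lipschitz. Let $Y'$ be the span of all $T_wY$ with $\ell_w\le2\bar\ell$. For $t\ge0$ and $a\in[0,\bar\ell]$, each word of $\Lambda_t$ extends a word of $\Lambda_{t-a}$ by such a $w$. Hence $D^{Y'}_t\le D^Y_{t-a}$ by (2.2), and so
$$\int D_t^{Y'}d\pi_\tau\le D^Y_{t+\tau}(u)=\int\operatorname{dist}(\cdot,Y)^p\,d\pi_{t+\tau}.$$
By Step 1, $\int D_t^{Y'}d\nu\le\eta_Y:=\int\operatorname{dist}(\cdot,Y)^pd\nu$ for all $t\ge0$. By separability, $\inf_Y\eta_Y=0$. If $x\in\operatorname{supp}\nu$ and $\delta>0$, then
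$$\sup_tD_t^{Y'}(x)^{1/p}\le\delta+\bigl(\eta_Y/\nu(B(x,\delta))\bigr)^{1/p}.$$
Therefore $\vartheta(x)=0$.

*Step 3.* We have $\vartheta(u)^p\le\sum_{v\in\Lambda_\tau}\vartheta(T_vu)^p=\int\vartheta^pd\pi_\tau$. To see this, let $Y$ contain nearly optimal subspaces for the $T_vu$, as well as the finitely many $T_wu$ with $\ell_w\le\tau+\bar\ell$. Averaging in $\tau$ yields $\vartheta(u)^p\le\int\vartheta^pd\nu=0$. ∎

We use Fréchet's theorem [Fré]: if the forward translates of $f\in C_b([0,\infty))$ are totally bounded in the uniform norm, then $f$ is the sum of a Bohr almost periodic function and a function tending to $0$. In particular, $\frac1N\int_0^Nf$ converges.

**Theorem 2.3.** *Suppose that Assumption 2.1 holds. Let $U_t\le C\|\cdot\|^p$, $t\in\mathbb R$, be $p$-forms, Borel in $t$, such that for each $u\in X$,*
$$\lim_{t\to\infty}\sup_{\tau\ge0}\Bigl|U_{t+\tau}(u)-\sum_{v\in\Lambda_\tau}U_{t+\tau-\ell_v}(T_vu)\Bigr|=0.\tag{2.3}$$
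*Then $\bar U:=\lim_{N\to\infty}\frac1N\int_0^NU_t\,dt$ exists pointwise, and $\bar U=\sum_i\bar U\circ T_i$. If $t\mapsto U_t(u)$ is continuous for every $u$, then it differs from an almost periodic function by $o(1)$ as $t\to\infty$.*

*Proof.* First assume continuity. Let $\|u\|=1$ and $\varepsilon\in(0,1)$, and take $Y,y_v$ from Proposition 2.2. By (2.3) and Minkowski's inequality, there is $t_0\ge\bar\ell$ such that for $t\ge t_0$ and $\tau\ge0$,
$$\Bigl|U_{t+\tau}(u)-\sum_{v\in\Lambda_\tau}U_{t-a_v}(y_v)\Bigr|\lesssim\varepsilon,\qquad\sum_{v\in\Lambda_\tau}\|y_v\|^p\le2^p.\tag{2.4}$$
Let $S_Y$ be the unit sphere of $Y$. The map $(t,y)\mapsto U_t(y)$ is uniformly continuous on $[0,t_0+1]\times S_Y$. As $\varepsilon$ is arbitrary, (2.4) with $t\in[t_0,t_0+1]$ shows that $t\mapsto U_t(u)$ is uniformly continuous on $[0,\infty)$.

This holds for every $u$. Hence $(y,a)\mapsto U_{t_0-a+\,\cdot}(y)$ maps $S_Y\times[0,\bar\ell]$ continuously onto a compact set $Z\subset C_b([0,\infty))$. By (2.4), the translates of $U_\cdot(u)$ by at least $t_0$ lie within $O(\varepsilon)$ of the compact set $2^p\,\overline{\operatorname{conv}}(Z\cup\{0\})$. The translates by at most $t_0$ form a compact set. So Fréchet's theorem applies.

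In general, apply this to $\int_0^1U_{t+h}\,dh$ to obtain $\bar U$. Its self-similarity follows from (2.3) with $\tau=\min_i\ell_i$, for which $\Lambda_\tau=S$. ∎

Since $J_t$ satisfies (2.3), we have $\mathcal E=\lim_{N\to\infty}\bar J_N$, without a subsequence.

## 3 Convergence of Korevaar–Schoen functionals

In this section we fix $s>0$ and put $\beta:=ps$. Given maps $F_i\colon K\to K$, we write $F_w:=F_{w_1}\circ\dots\circ F_{w_n}$ and call $K_w:=F_w(K)$ a *cell*.

**Assumption 3.1.**

1. $K=\bigcup_{i\in S}K_i$, where $F_i$ is a similitude of ratio $r_i=e^{-\ell_i}<1$. With $\sum_ir_i^Q=1$, the measure $m$ is self-similar with weights $r_i^Q$ and $Q$-Ahlfors regular, and $m(K_i\cap K_j)=0$ for $i\ne j$.
2. (WM) holds.
3. There are $C$ and $\gamma\ge0$ with $\gamma>Q-\beta$ such that the following holds for $t\ge0$. Any two cells of $\Lambda_t$ at distance less than $e^{-t}$ are joined by a chain of at most $C$ cells of $\Lambda_t$. The intersection of any two consecutive cells of the chain carries a probability measure $\lambda$ with $\lambda(B(x,\eta e^{-t}))\le C\eta^\gamma$ for all $x\in K$ and $\eta\in(0,1]$.
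4. There is a closed set $\partial K\subset K$ with $\operatorname{dist}(F_w(x),K\setminus K_w)\gtrsim r_w\operatorname{dist}(x,\partial K)$ for all $w$ and $x$, and
$$\lim_{t\to\infty}\sum_{w\in\Lambda_t,\ K_w\cap\partial K\ne\emptyset}\mathcal N(T_wu)=0,\qquad u\in\mathcal F.$$

Here $r_w:=e^{-\ell_w}$ and $T_wu:=r_w^{(Q-\beta)/p}\,u\circ F_w$.

We suppose this for the rest of the section. By [KS, Theorem 3.6], $X:=\mathcal F/\mathbb R$ with the norm $\mathcal N^{1/p}$ is separable and reflexive. Put $\mathcal C:=\mathcal F\cap C(K)$, $E_t(u):=E_{p,s}(u,e^{-t})$ and
$$\hat E_t(u):=e^{(\beta+Q)t}\iint_{d(x,y)<e^{-t}}|u(x)-u(y)|^p\,dm\,dm,\qquad J(u):=\iint|u(x)-u(y)|^p\,dm\,dm.$$
Then $E_t\asymp\hat E_t$ for $t\ge0$. Moreover, $\hat E_{t-\ell_w}(T_wu)$ is exactly the contribution of $K_w\times K_w$ to $\hat E_t(u)$. So $T_wu\in\mathcal F$, and (WM) gives
$$J_\tau(u)\lesssim\sum_{w\in\Lambda_\tau}\mathcal N(T_wu)\lesssim\liminf_{t\to\infty}\sum_{w\in\Lambda_\tau}\hat E_{t-\ell_w}(T_wu)\lesssim\mathcal N(u).\tag{3.1}$$
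If $P_t$ averages over the cells of $\Lambda_t$, then $\|u-P_tu\|_{L^p}^p\le e^{-\beta t}J_t(u)$. Hence $\mathcal F$ embeds compactly in $L^p$.

**Lemma 3.2.** *There is $C$ such that for every $\varepsilon>0$, some $C_\varepsilon$, and all $u\in\mathcal F$, $t\ge0$ and Borel $A\subset K$,*
$$e^{(\beta+Q)t}\int_A\int_{B(x,e^{-t})}|u(x)-u(y)|^p\,dm\,dm\le\sum_{\substack{w\in\Lambda_t\\\operatorname{dist}(K_w,A)\le Ce^{-t}}}\bigl(\varepsilon\mathcal N(T_wu)+C_\varepsilon J(T_wu)\bigr).\tag{3.2}$$
*Moreover, $\mathcal C=\{u\in C(K)\mid u\circ F_i\in\mathcal F\text{ for all }i\}$.*

*Proof.* Let $K_v,K_w$ be consecutive cells in a chain, with measure $\lambda$. For $j\ge0$ set $M_j^w:=\int u_{K_w\cap B(z,e^{-t-j})}\,\lambda(dz)$. Jensen's inequality and Fubini's theorem give
$$e^{(\beta-Q)t}|M^w_{j+1}-M^w_j|^p\lesssim e^{(Q-\beta-\gamma)j}\mathcal N(T_wu).\tag{3.3}$$
The same bound with $\mathcal N(u)$ on the right holds for $M^v_j-M^w_j$, which therefore tends to $0$. Also $e^{(\beta-Q)t}|M_j^w-u_{K_w}|^p\le C_jJ(T_wu)$. Telescoping from a large $j$ onwards, we obtain
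$$e^{(\beta-Q)t}|u_{K_v}-u_{K_w}|^p\le\sum_{a\in\{v,w\}}\bigl(\varepsilon\mathcal N(T_au)+C_\varepsilon J(T_au)\bigr).$$
Now split $u(x)-u(y)$ through the cell averages along a chain. Each cell is used boundedly often by Ahlfors regularity, and (3.2) follows.

If $u$ is continuous and all $u\circ F_i\in\mathcal F$, then $M^v_j-M_j^w\to0$ by continuity. So (3.2) still holds for $t>0$, and (3.1) for the $T_iu$ gives $u\in\mathcal F$. ∎

By (WM) and (3.2) with $A=K$ and $\varepsilon$ small, Assumption 2.1 holds. We obtain the self-similar form $\mathcal E=\lim_N\bar J_N\asymp\mathcal N$.

Let $\mathfrak m_u$ be the measure on $\Sigma$ with $\mathfrak m_u(\Sigma_w)=\mathcal E(T_wu)$, and let $\Gamma\langle u\rangle$ be its image on $K$ under the coding map. Each $\Gamma\langle\cdot\rangle(A)$ is a $p$-form bounded by $\mathcal E$. The limit in Assumption 3.1(4) says precisely that $\Gamma\langle u\rangle(\partial K)=0$.

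**Theorem 3.3.** *Suppose that Assumption 3.1 holds.*

(a) *For every $u\in\mathcal F$, the limits*
$$\mathcal E^{\rm KS}(u):=\lim_{N\to\infty}\frac1N\int_0^NE_t(u)\,dt,\qquad\hat{\mathcal E}(u):=\lim_{N\to\infty}\frac1N\int_0^N\hat E_t(u)\,dt$$
*exist. Both are self-similar with weights $r_i^{Q-\beta}$ and comparable to $\mathcal N$. Both have the contraction, Hölder continuity, strong locality and invariance properties of [KS, Theorem 3.8].*

(b) *For every $u\in\mathcal F$,*
$$\lim_{\sigma\uparrow s}\,(s-\sigma)\iint\frac{|u(x)-u(y)|^p}{d(x,y)^{Q+p\sigma}}\,dm\,dm=\frac{Q+\beta}p\,\hat{\mathcal E}(u).$$

(c) *Suppose also that all spheres are $m$-null. Then there are Korevaar–Schoen forms $\mathcal A_t$, $t\in\mathbb R$, such that for every $u\in\mathcal F$ the function $t\mapsto\mathcal A_t(u)$ is almost periodic and*
$$\lim_{t\to\infty}\bigl(E_t(u)-\mathcal A_t(u)\bigr)=0,\qquad\mathcal A_t(u)=\sum_i\mathcal A_{t-\ell_i}(T_iu).\tag{3.4}$$

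*Proof.* We check (2.3) for $E_t$ and $\hat E_t$. Let $t\ge\bar\ell$ and $r:=e^{-t-\tau}$, and put
$$A:=\bigcup_{v\in\Lambda_\tau}\{x\in K_v\mid B(x,r)\not\subset K_v\}.$$
The two terms in (2.3) have the same integrand for $x\notin A$. By (3.2), their difference is $\lesssim\sum\mathcal E(T_{vw}u)$, summed over the $vw\in\Lambda_{t+\tau}$ with $v\in\Lambda_\tau$ and $\operatorname{dist}(K_{vw},A)\le Cr$.

Such a cell is within $O(r)$ of $K\setminus K_v$. Hence $K_w$ lies in the $C'e^{-t}$-neighbourhood $\partial_tK$ of $\partial K$. The difference is therefore
$$\lesssim\sum_{v\in\Lambda_\tau}\Gamma\langle T_vu\rangle(\partial_tK).$$
As $t\to\infty$, the forms $\Gamma\langle\cdot\rangle(\partial_tK)$ tend to $0$ uniformly on the unit sphere of each finite-dimensional subspace. By Proposition 2.2, the sum tends to $0$ uniformly in $\tau$. This proves (2.3).

(a) Theorem 2.3 gives existence and self-similarity, and (WM) gives comparability. The forms are also the limits of the means over $[N,2N]$, which are Besov-type functionals with asymptotically local kernels. So the proofs of the remaining properties in [KS] apply unchanged.

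(b) By Fubini's theorem the double integral equals $(Q+p\sigma)\int_{\mathbb R}e^{-p(s-\sigma)t}\hat E_t(u)\,dt$. The part $t<0$ stays bounded, and Cesàro convergence implies Abel convergence.

(c) Now $E_t(u)$ is continuous in $t$. Let $\mathcal A_t(u)$ be its almost periodic part. Choose common almost periods $\tau_j\to\infty$ for a countable dense set of $u$. Then $E_{t+\tau_j}(u)\to\mathcal A_t(u)$ for all $t$ and, by density, for all $u$. The identity in (3.4) follows from (2.3). ∎

## 4 Generalized Sierpiński carpets and nested fractals

In this section and the next, $K\subset\mathbb R^D$ carries the Euclidean metric, $s=s_p$, and the $F_i$ are homotheties of ratio $1/L$. We put $\ell:=\log L$. We assume that $K$ is one of the following.

- A *generalized Sierpiński carpet* [Mur, Definition 1.1]. Then $\partial K:=K\cap\partial[0,1]^D$, and $G$ is the symmetry group of the cube. We write $R_j$ for $x_j\mapsto1-x_j$, and $\sigma_{ij}$ for the exchange of $x_i$ and $x_j$.
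- A *nested fractal* [Kig, Section 3.8]. Then $\partial K:=V_0$ is the set of essential fixed points, and $G$ is generated by the reflections exchanging two points of $V_0$.

In both cases $G$ acts on $S$, with $g\circ F_i=F_{g(i)}\circ g$. So $\mathcal E$ is $G$-invariant. We use the following known results.

**Theorem 4.1.** *(WM) holds, and $\mathcal C$ is dense in $\mathcal F$ and in $C(K)$. For nested fractals, $\beta>Q$. Whenever $\beta>Q$, we have $\mathcal F=\mathcal C$ and $(\operatorname{osc}u)^p\lesssim\mathcal N(u)$.*

For carpets, combine [Mur, Remark 3.7, Theorems 4.7 and 4.9] with [KS, Corollary 5.21, Theorem 5.26]. For nested fractals see [CGQ, CGYZ]. The last assertion is [Bau, Theorem 3.2].

**Proposition 4.2.** *Assumption 3.1 holds, and all spheres are $m$-null.*

*Proof.* Condition (1) is standard. Intersecting cells of equal level have finitely many relative positions, so disjoint cells of level $n$ are at distance $\gtrsim L^{-n}$. This gives the first half of (4), and the chains in (3). For carpets, non-diagonality allows us to choose chains in which consecutive cells share a face.

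For nested fractals take $\gamma=0$. For carpets let $\gamma$ be the dimension of a face and $\lambda$ its natural measure. Let $c$ be the Cantor function of the base-$L$ digits $\{0,L-1\}$. Counting cells gives
$$E_{p,\sigma}(c(x_1),L^{-n})\lesssim L^{np\sigma}\,2^{-np}\,(2L^{\gamma})^n\,L^{-nQ}.$$
Thus $\beta\ge Q-\gamma+(p-1)\log_L2>Q-\gamma$, which proves (3).

For (4) on a carpet, put $b(u):=\Gamma\langle u\rangle(\{x_1=0\})$. This form is weakly lower semicontinuous. The folding
$$\pi_n(x):=(\max\{x_1,L^{-n}-x_1\},x_2,\dots,x_D)$$
maps $K$ into $K$, is $1$-Lipschitz, and satisfies $(\pi_n)_*m\le2m$. So $u\circ\pi_n$ is bounded in $\mathcal F$. It tends to $u$ in $L^p$, hence weakly in $\mathcal F$. By the reflection symmetry of the cells along the face,
$$b(u\circ\pi_n)\le\Gamma\langle u\rangle(\{x_1=L^{-n}\}).$$
The right side tends to $0$ because these hyperplanes are disjoint. Thus $b(u)=0$.

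For a nested fractal, let $q\in V_0$ and $u(q)=0$. The truncations $\operatorname{sgn}(u)(|u|-\eta)^+$ vanish near $q$ and tend weakly to $u$ as $\eta\downarrow0$. Hence $\Gamma\langle u\rangle(\{q\})=0$.

Finally, we may assume that $K$ spans $\mathbb R^D$ affinely. If a sphere $Z$ had positive measure, martingale convergence would give shrinking cells with $m(F_w^{-1}Z)\to1$. Along a subsequence these spheres converge near $K$ to a hyperplane of full measure, which is impossible. ∎

## 5 Periodicity of the limit

**Theorem 5.1.** *Let $K$ be as in Section 4, and let $\mathcal A_t$ be as in Theorem 3.3(c).*

(a) *There is $k\in\mathbb N$ with $\mathcal A_{t+k\ell}=\mathcal A_t$ for all $t$.*

(b) *If $K$ is nested, or $p=2$, or $Q<2s_p$, then $\mathcal A_t=\Phi(t)\mathcal E$ for a positive continuous $\ell$-periodic function $\Phi$.*

Since $s_p\ge1$, part (b) covers all carpets of dimension less than $2$.

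### 5.1 A dichotomy for symmetric forms

We call a sequence $(\mathcal B_n)_{n\ge0}$ of $G$-invariant $p$-forms on $X$ *coherent* if
$$\mathcal B_n=\sum_i\mathcal B_{n+1}\circ T_i\qquad\text{and}\qquad\sup_n\mathcal B_n\lesssim\mathcal E.$$
On carpets we also allow complex seminorms on $X\otimes\mathbb C$. There $\mathcal E(f)$ means the suitably normalized integral $\int_0^{2\pi}\mathcal E(\operatorname{Re}e^{i\alpha}f)\,d\alpha$.

**Lemma 5.2.** *For a coherent sequence, either $\mathcal B_0=0$, or there is $c>0$ with $\mathcal B_n\ge c\,\mathcal E$ for all $n$.*

*Proof.* The number $\sup(\mathcal B_n/\mathcal E)$ is non-decreasing in $n$. So it suffices to prove
$$\sup(\mathcal B_0/\mathcal E)\le C\inf(\mathcal B_0/\mathcal E),\tag{5.1}$$
with $C$ depending only on $K$ and $p$. Adding $\varepsilon\mathcal E$, we may assume that $\mathcal B_n\asymp\mathcal E$ uniformly in $n$. Below, constants $C'$ may depend on this comparison, while constants $C$ may not.

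*Cutting.* If $f\in\mathcal C$ vanishes on the boundary in $K$ of a closed set $A$, then
$$f\mathbf 1_A\in\mathcal C,\qquad\mathcal B_n(f\mathbf 1_A)\le\mathcal B_n(f).\tag{5.2}$$
If $f$ vanishes near that boundary, then $f\mathbf 1_A$ equals $f$ or $0$ on each small cell, so coherence and Lemma 3.2 give (5.2). In general, truncate the real and imaginary parts as in Proposition 4.2. The truncations converge in norm by uniform convexity, and weak lower semicontinuity gives (5.2).

In particular, let $g\in G$ be a reflection and $H$ a closed half-space bounded by its mirror. Then
$$f_g:=(f-f\circ g)\mathbf 1_H\quad\text{satisfies}\quad\mathcal B_n(f_g)\le2^p\mathcal B_n(f).\tag{5.3}$$

*Reduction.* Regard $a=(a_w)_{w\in W_n}$ as a step function, and put $\mathcal D_n(a):=L^{n(\beta-Q)}\sum_{K_v\cap K_w\ne\emptyset}|a_v-a_w|^p$. We shall find $c_n\in[1/C',C']$ with two properties.

- **(U)** For each $a$ there is $\Pi a\in\mathcal C$ with $\mathcal B_0(\Pi a)\le Cc_n\mathcal D_n(a)$ and $\|\Pi a-a\|_{L^p}^p\le C'L^{-n\beta}\mathcal D_n(a)$.
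- **(L)** For each $u\in\mathcal C$ there are $a^n\to u$ in $L^p$ with $c_n\mathcal D_n(a^n)\le C\mathcal B_0(u)$.

Apply (L) to $(\mathcal B_n)$ and (U) to the constant sequence $\mathcal E$, and then exchange their roles. In each case $\Pi a^n\to u$ weakly, so
$$C^{-1}(\limsup c_n)\,\mathcal E(u)\le\mathcal B_0(u)\le C(\liminf c_n)\,\mathcal E(u).$$
By density of $\mathcal C$, this gives (5.1).

*Carpets, (U).* Let $c_n$ be the infimum of $\mathcal B_n(\psi)$ over the $\psi\in\mathcal C$ that equal $0$ on $\{x_1=0\}$ and $1$ on $\{x_1=1\}$. The trace estimate (3.3) on these two faces gives $c_n\ge1/C'$.

Choose such a $\psi$ with $\mathcal B_n(\psi)\le2c_n$. After averaging, $\psi$ is invariant under the stabilizer of $\{x_1=0\}$, and $\psi\circ R_1=1-\psi$. In particular $\|\psi\|_{L^p}\le C'$.

For $\emptyset\ne I\subset\{1,\dots,D\}$ put $\psi_I(x):=\psi(\sigma_{1j}x)$, where $j\in I$ minimizes $x_j$. Put $\psi_\emptyset:=1$. Each $\psi_I$ with $I\neq\emptyset$ arises from some $\psi\circ\sigma_{1j}$ by at most $D$ foldings $f\mapsto f-f_g$. So $\mathcal B_n(\psi_I)\le Cc_n$ by (5.3).

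Give each corner of a level-$n$ cell the value $a_v$ of some cell containing it. Let $\Pi a\circ F_w$ be the unique combination of the $\psi_I$ taking these corner values. If $j\in I$, then $\psi_I=0$ on $\{x_j=0\}$ and $\psi_I=\psi_{I\setminus\{j\}}$ on $\{x_j=1\}$. If $j\notin I$, then $\psi_I\circ R_j=\psi_I$. Hence the pieces agree on common faces. The coefficients with $I\ne\emptyset$ are sums of differences of corner values, and (U) follows.

*Carpets, (L).* By the Hahn–Banach theorem there is a linear functional $\theta$ on $\{f\in\mathcal C\mid f=0\text{ on }x_1=0\}$ that depends only on $f|_{\{x_1=1\}}$ and satisfies
$$\theta(\psi)=1,\qquad c_n|\theta(f)|^p\le\mathcal B_n(f).$$
Extend it to $\mathcal C$ by $\theta(f):=\theta(f\psi^0)$, where $\psi^0$ is a fixed admissible function. Then
$$|\theta(f)-f(0)|\le C'\bigl(\mathcal E(f)^{1/p}+\operatorname{osc}f\bigr).$$
So $a^n_w:=\theta(u\circ F_w)$ tends to $u$ in $L^p$.

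Apply $\theta$ to $f_g$ for $g=R_1,\sigma_{12},\dots,\sigma_{1D}$, choosing $H\supset K\cap\{x_1=1\}$. These reflections generate $G$, so
$$c_n|\theta(f)-\theta(f\circ g)|^p\le C\mathcal B_n(f)\quad\text{for all }g\in G.$$
If $K_v$ and $K_w$ share a face, then $F_v\circ g=F_w\circ g'$ on $\{x_1=1\}$ for some $g,g'\in G$. Hence $c_n|a^n_v-a^n_w|^p\le C(\mathcal B_n(u\circ F_v)+\mathcal B_n(u\circ F_w))$. Summing along chains gives (L).

*Nested fractals.* For distinct $q,q'\in V_0$ put $c(q,q'):=\inf\{\mathcal B_n(f)\mid f(q)-f(q')=1\}$, and let $c_n$ be the largest of these numbers. Lattice operations are controlled by (5.2). They give extensions of the indicator functions of the points of $V_0$ with energy at most $Cc_n$, and (U) follows.

Let $(q,q')$ attain $c_n$, and let $q''\ne q$ be a nearest neighbour of $q'$ in $V_0$. Let $g$ exchange $q$ and $q''$, and let $q\in H$. Then $f_g(q')=0$ and $f_g(q)=f(q)-f(q'')$. Thus $c(q,q'')\ge2^{-p}c_n$, and so $c(q',q'')\ge c_n/C$.

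The group $G$ is transitive on $V_0$, and the nearest-neighbour graph on $V_0$ is connected [Kig, Section 3.8]. Hence $c(\cdot,\cdot)\ge c_n/C$ for all pairs, and (L) holds with $a_w^n:=u(F_w(q))$. ∎

### 5.2 The dimension of the fibres

Fix a countable dense $\mathbb Q$-subspace $X_0\subset X$ invariant under $G$ and the $T_i$. Let $\mu:=\sum_{u\in X_0}c_u\mathfrak m_u$, with $c_u>0$ chosen so that $\mu$ is finite. For $\mu$-a.e. $\omega$, the densities
$$\mathsf e_\omega(u):=\lim_{n\to\infty}\mathcal E(T_{[\omega]_n}u)/\mu(\Sigma_{[\omega]_n})$$
define a non-zero $p$-form on $X_0$. The *fibre* $X_\omega$ is the corresponding separated completion.

**Lemma 5.3.** *For $\mu$-a.e. $\omega$ we have $\dim X_\omega\le Q/s$. If $K$ is nested, then $\dim X_\omega=1$.*

*Proof.* Let $N$ be an integer with $N>Q/s$, or let $N=2$ with $K$ nested. Suppose that some $\mathbf u\in X_0^N$ is linearly independent in $X_\omega$ on a set of positive measure.

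As a limit of Besov-type functionals, $\mathcal E$ has the contraction properties of [KS, Theorem 3.8]. Put $\mathcal E(u;v):=\frac1p\frac d{dt}\mathcal E(u+tv)|_{t=0}$. By [KS, Proposition 2.5], this is continuous, linear in $v$, and satisfies Hölder's inequality. Define $\Gamma\langle u;v\rangle$ from $\mathcal E(T_wu;T_wv)$ in the same way as $\Gamma\langle u\rangle$.

For $\mathbf v\in\mathcal C^M$ and $f\in C^1(\mathbb R^M)$, linearizing $f$ on small cells gives
$$d\Gamma\langle u;f(\mathbf v)\rangle=\sum_j\partial_jf(\mathbf v)\,d\Gamma\langle u;v_j\rangle,\qquad d\Gamma\langle f(\mathbf v)\rangle\lesssim|\nabla f(\mathbf v)|^p\sum_jd\Gamma\langle v_j\rangle.\tag{5.4}$$
Indeed, on each cell the remainder has increments $o(1)|\mathbf v(x)-\mathbf v(y)|$, so its total energy is $o(1)$.

*Step 1: a blow-up.* Write $\|\mathbf v\|^p:=\sum_j\mathcal E(v_j)$ and assume $\|\mathbf u\|=1$. Under the probability $\sum_j\mathfrak m_{u_j}$, consider $\mathbf u^n:=T_{[\omega]_n}\mathbf u/\|T_{[\omega]_n}\mathbf u\|$. By Proposition 2.2 their laws are tight in $X^N$. Let $\mathbf h$ be a subsequential limit in law.

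For $\xi\in\mathbb R^N$, the bounded martingale $\mathcal E(\xi\cdot\mathbf u^n)$ converges, uniformly in $|\xi|=1$ by equicontinuity. Hence the components of $\mathbf h$ are linearly independent with positive probability. The $L^1$-norm of the $l$-step increment of this martingale is
$$\mathbb E\sum_{w\in W_l}\bigl|\mathcal E(\xi\cdot T_w\mathbf u^n)-\mathcal E(\xi\cdot\mathbf u^n)\|T_w\mathbf u^n\|^p\bigr|,$$
and it tends to $0$. So almost surely $\mathcal E(\xi\cdot T_w\mathbf h)=\mathcal E(\xi\cdot\mathbf h)\|T_w\mathbf h\|^p$ for all $\xi$ and $w$. With $\bar\mu:=\sum_j\Gamma\langle h_j\rangle$, differentiation in $\xi$ gives
$$\Gamma\langle\xi\cdot\mathbf h;h_j\rangle=\zeta_j(\xi)\,\bar\mu,\qquad\zeta_j(\xi):=\mathcal E(\xi\cdot\mathbf h;h_j).\tag{5.5}$$

Let $\varphi\in\mathcal C$ vanish on $\partial K$. By $\ell^p$-duality,
$$\mathbb E|\mathcal E(\xi\cdot\mathbf u^n;\varphi)|^{p'}=\sum_{w\in W_n}|\mathcal E(\xi\cdot T_w\mathbf u;\varphi)|^{p'}=|\mathcal E(\xi\cdot\mathbf u;\varphi_n)|^{p'},$$
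where $\varphi_n\in\mathcal C$ is given by $T_w\varphi_n=b_w\varphi$ for suitable $b_w$ with $\sum_w|b_w|^p=1$. The $\varphi_n$ have constant energy and tend to $0$ in $L^p$, hence weakly. By separability, almost surely
$$\mathcal E(\xi\cdot\mathbf h;\varphi)=0\quad\text{for all such }\varphi\text{ and all }\xi.\tag{5.6}$$
Fix a linearly independent $\mathbf h$ satisfying (5.5) and (5.6). Since $\xi\cdot\zeta(\xi)>0$ for $\xi\ne0$, the vectors $\zeta(\xi)$ span $\mathbb R^N$.

*Step 2: the image measure.* As $\bar\mu(\partial K)=0$, some cell $K_v$ disjoint from $\partial K$ has $T_v\mathbf h\ne0$. Take $\varphi\in\mathcal C$ with $0\le\varphi\le1$, equal to $1$ on $K_v$ and to $0$ on $\partial K$. Take $\mathbf h^l\in\mathcal C^N$ converging to $\mathbf h$ in $\mathcal F^N$, with $\mathbf h^l=\mathbf h$ if $\beta>Q$. Let $\Theta$ be a vague limit point of $\mathbf h^l_*(\varphi^p\bar\mu)$.

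For $f\in C_c^1(\mathbb R^N)$, test (5.6) with $\varphi^pf(\mathbf h^l)$. By (5.4), (5.5) and Hölder's inequality,
$$\Bigl|\int\nabla f\,d\Theta\Bigr|\lesssim\|f\|_{L^{p'}(\Theta)}.$$
Thus $\nabla\Theta=b\,\Theta$ with $b\in L^p(\Theta)$. By Jensen's inequality, the $p$-th roots of the Gaussian mollifications of $\Theta$ are bounded in $W^{1,p}(\mathbb R^N)$. So $\Theta=\phi^p\,dy$ with $\phi\in W^{1,p}(\mathbb R^N)$. Also, (5.4) and lower semicontinuity give
$$\mathcal E\bigl(f(\mathbf h\circ F_v)\bigr)\lesssim\int|\nabla f|^p\phi^p\,dy.\tag{5.7}$$

*Step 3: the case $\beta>Q$.* Here $0\ne\Theta\le\mathbf h_*\bar\mu$, so it suffices to show that $\mathbf h_*\bar\mu$ is singular.

We have $\sum_{w\in W_n}(\operatorname{osc}_{K_w}\mathbf h)^p\lesssim L^{n(Q-\beta)}$. If $N>Q/s$, then $\sum_w(\operatorname{osc}_{K_w}\mathbf h)^N\to0$. This is immediate for $N\ge p$, and for $N<p$ Hölder's inequality bounds the sum by $CL^{n(Q-sN)}$. So $\mathbf h(K)$ is Lebesgue-null.

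If $K$ is nested and $N=2$, test (5.6) with $f(\mathbf h)$ for $f\in C_c^1(\mathbb R^2\setminus\mathbf h(V_0))$. The finite measure $\mathbf h_*\bar\mu$ has zero gradient on this connected set of infinite area. It is therefore carried by $\mathbf h(V_0)$.

*Step 4: the case $\beta\le Q$.* Now $N>p$. Choose $\alpha$ with $1-\beta/Q<\alpha<1-p/N$. The step function $P_{(n+1)\ell}u-P_{n\ell}u$ has $L^{p/\alpha}$-norm $\lesssim L^{n(Q(1-\alpha)-\beta)/p}\mathcal E(u)^{1/p}$. Summing in $n$ gives $\|u-u_K\|^p_{L^{p/\alpha}}\lesssim\mathcal E(u)$.

The measure $\lambda:=(\mathbf h\circ F_v)_*m$ is not a point mass. By Besicovitch differentiation, there is $y$ such that the balls $B_j:=B(y,2^{-j})$ satisfy
$$2^{-jN}+\int_{B_j}|\nabla\phi|^p\lesssim\lambda(B_j).$$
Put $x_j:=2^j\|\phi\|_{L^p(B_j)}$. Apply (5.7) and the Sobolev inequality above to a cutoff function between $B_{j+1}$ and $B_j$. This gives $\lambda(B_{j+1})^\alpha\lesssim x_j^p$ for large $j$.

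The Euclidean Poincaré inequality gives
$$x_{j+1}\le2^{1-N/p}x_j+C\|\nabla\phi\|_{L^p(B_j)}.$$
Hence $x_j\to0$. The last term is then $O(x_{j-1}^{1/\alpha})=o(x_{j-1})$, so $\limsup_jx_j^{1/j}\le2^{1-N/p}$. But $x_j^p\gtrsim2^{-jN\alpha}$. Thus $\alpha\ge1-p/N$, a contradiction. ∎

### 5.3 Proof of Theorem 5.1

For $t\in\ell\mathbb Q$, let $\mathsf a_{t,\omega}(u)$ be the $\mu$-density of the measure $\Sigma_w\mapsto\mathcal A_{t-|w|\ell}(T_wu)$, which is well defined by (3.4). This is a $p$-form on $X_\omega$ comparable to $\mathsf e_\omega$, and $\mathcal A_t=\int\mathsf a_{t,\omega}\,d\mu$. Consider the structures
$$\mathsf s_n(\omega):=\bigl(X_\omega,\ \mathsf e_\omega,\ (\mathsf a_{t-n\ell,\omega})_{t\in\ell\mathbb Q}\bigr).$$
An isomorphism of structures is a linear bijection that matches the forms index by index.

Each $T_i$ maps $\mathcal C$ onto $\mathcal C$: extend by reflections on a carpet, and by interpolating boundary values on a nested fractal. Hence $\mu|_{\Sigma_i}$ is equivalent to the image of $\mu$ under $\omega\mapsto i\omega$. After rescaling by the $p$-th root of the Radon–Nikodym derivative, $T_i$ induces isomorphisms $\mathsf s_n(i\omega)\to\mathsf s_{n+1}(\omega)$. Likewise, $g\in G$ induces isomorphisms $\mathsf s_n(g\omega)\to\mathsf s_n(\omega)$.

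Let $\mathsf b_{n,\omega}\lesssim\mathsf e_\omega$ be a measurable field of $p$-forms respected by these isomorphisms. Then $\mathcal B_n:=\int\mathsf b_{n,\omega}\,d\mu$ is coherent, and $\int_{\Sigma_w}\mathsf b_{0,\omega}(u)\,d\mu=\mathcal B_{|w|}(T_wu)$. Lemma 5.2 therefore gives
$$\mathsf b_{0,\omega}=0\ \text{ a.e.},\qquad\text{or}\qquad\mathsf b_{0,\omega}\ge c\,\mathsf e_\omega\ \text{ a.e.}\tag{5.8}$$

The fibres are finite-dimensional by Lemma 5.3. Choose measurable bases that are orthonormal for the John ellipsoid of $\mathsf e_\omega$. Isomorphism classes then become orbits of compact orthogonal groups, so countably many Borel sets $\mathcal O$ of classes separate them.

Apply (5.8) to $\mathbf 1_{\mathcal O}(\mathsf s_n(\omega))\,\mathsf e_\omega$. It follows that $\mathsf s_0(\omega)$ is a.e. isomorphic to one structure $\mathsf s=(\mathbb R^N,\mathsf e,(\mathsf a_t)_t)$. So is $\mathsf s_n(\omega)\cong\mathsf s_0(i^n\omega)$. In particular, there is an orthogonal map $O$ with
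$$\mathsf e\circ O=\mathsf e,\qquad\mathsf a_t\circ O=\mathsf a_{t-\ell}.\tag{5.9}$$

(b) If $K$ is nested or $Q<2s$, then $N=1$, so $\mathsf a_t=\Phi(t)\mathsf e$. If $p=2$, let $\Phi(t)$ be the least eigenvalue of the quadratic form $\mathsf a_t$ relative to $\mathsf e$. The field $\mathsf a_{t-n\ell,\omega}-\Phi(t)\mathsf e_\omega$ is degenerate, so it vanishes by (5.8). In both cases (5.9) shows that $\Phi$ is $\ell$-periodic. Now integrate and use continuity in $t$.

(a) We may assume that $K$ is a carpet. The map $O$ normalizes $\mathsf H:=\operatorname{Aut}(\mathsf s)$. Let $\mathsf H'$ be the closed group generated by $\mathsf H$ and $O$. Then $\mathsf H'/\mathsf H$ is a compact abelian Lie group. If it has finite order $k$, then (5.9) gives $\mathsf a_{t-k\ell}=\mathsf a_t$, and (a) follows.

Otherwise there is $Z\ne0$ in the Lie algebra of $\mathsf H'$ that is orthogonal, for the trace form, to the Lie algebra $\mathfrak h$ of $\mathsf H$. For $h\in\mathsf H$, the element $hZh^{-1}-Z$ lies in both $\mathfrak h$ and $\mathfrak h^\perp$. So $Z$ commutes with $\mathsf H$.

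Transport $Z$ by any isomorphism $\mathsf s\to\mathsf s_n(\omega)$. The result $Z_{n,\omega}$ does not depend on this choice. It is measurable and is respected by all isomorphisms. Since $Z$ is skew-symmetric and non-zero, it has a non-real eigenvalue $z$. The field
$$\mathsf b_{n,\omega}(v):=\mathsf e_\omega\bigl((Z_{n,\omega}-z)v\bigr),\qquad v\in X_\omega\otimes\mathbb C,$$
is non-zero and degenerate. This contradicts the complex case of (5.8). ∎

## 6 A Korevaar–Schoen form that is not self-similar

**Theorem 6.1.** *For every $p\in(1,\infty)$ there is a post-critically finite self-similar set satisfying [KS, Assumption 6.1] with the following properties, taken with respect to its $p$-resistance metric. All $F_i$ are similitudes of one ratio $1/L$, and Assumption 3.1 holds. The sequence $E_{p,s_p}(u,4L^{-n})$ has no limit for some $u\in\mathcal F$. Some Korevaar–Schoen form is not self-similar.*

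*Proof.* Fix an odd integer $L>54\cdot4^p$. A *cross* consists of two unit segments $A$ and $B$ meeting at their midpoints. Replace it by the following crosses of size $1/L$.

- Place $2L-1$ crosses along $A\cup B$, so that $A$ is covered by their $B$-axes and $B$ by their $A$-axes.
- Let $z_1,z_2\in A$ be at distance $4/L$ and $5/L$ from one end of $A$. At each of these points attach $L^2$ further crosses, called *leaves*, by one end.

Iterate, and complete in the path metric $d$. The result is a post-critically finite tree $K$ with $L^Q=2L-1+2L^2\le3L^2$ maps. Every point is within distance $1$ of each of the four ends.

The integral of $|u'|^p$ against length measure is a self-similar $p$-resistance form with weights $L^{p-1}$, and its $p$-resistance metric is $d$. By [KS, Theorem 6.17], this form is comparable to $\mathcal N$, (WM) holds, and $\beta=Q+p-1$. Conditions (3) and (4) of Assumption 3.1 follow as for nested fractals.

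Let $u$ be the arclength coordinate of the nearest-point projection onto $A$, and put $\varrho_n:=4L^{-n}$. The segment $A$ runs through $L^{n-1}$ cells of level $n-1$. It follows their $A$-axes if $n$ is odd, and their $B$-axes if $n$ is even.

Let $n$ be odd, and let $x$ lie in a leaf at the point $z_1$ of one of these cells. The ball $B(x,\varrho_n)$ lies in that cell and contains all its leaves at $z_2$. On those leaves $|u-u(x)|=L^{-n}$. Therefore
$$E_{p,s}(u,\varrho_n)\ge\varrho_n^{-\beta}L^{-np}\cdot L^{n-1}L^2L^{-nQ}\cdot\tfrac13=\tfrac L3\,4^{-p}\,4^{1-Q}.$$

Let $n\ge2$ be even. Only points at distance less than $\varrho_n$ from $A$ contribute. Inside each of the $L^{n-1}$ cells along $A$, these points lie in the $2L-1$ subcells that are not leaves.

The other cells of level $n-1$ that meet $A$ correspond to the leaves of level at most $n-1$ attached on $A$. There are at most $\sum_{j\le n-1}2L^2L^{j-1}\le4L^n$ of them, and each contributes at most four subcells. In total, at most $18L^n$ cells of level $n$ contribute. Since $u$ is $1$-Lipschitz,
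$$E_{p,s}(u,\varrho_n)\le\varrho_n^{p-\beta}\cdot18L^nL^{-nQ}=18\cdot4^{1-Q}.$$
This is smaller than the bound for odd $n$, so the sequence has no limit.

Let $\mathcal E'$ be a Korevaar–Schoen form along a subsequence of the $\varrho_n$ with $n$ odd. Suppose that it is self-similar. Testing its comparability with $\int|u'|^p$ on functions supported in the cells $K_{i\cdots i}$ forces every weight to be $L^{p-1}$. Then (2.3) gives, along the subsequence,
$$\mathcal E'(u)=\sum_i\mathcal E'(T_iu)=\lim E_{p,s}(u,\varrho_{n+1})\le18\cdot4^{1-Q}.$$
This contradicts the lower bound for odd $n$. ∎

## References

- [AB] P. Alonso-Ruiz, F. Baudoin, *Oscillations of BV measures on nested fractals*, arXiv:2201.12274.
- [BB] M. Barlow, R. Bass, *On the resistance of the Sierpiński carpet*, Proc. Roy. Soc. London A 431 (1990).
- [BBKT] M. Barlow, R. Bass, T. Kumagai, A. Teplyaev, *Uniqueness of Brownian motion on Sierpiński carpets*, J. Eur. Math. Soc. 12 (2010).
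- [Bau] F. Baudoin, *Korevaar–Schoen–Sobolev spaces and critical exponents in metric measure spaces*, arXiv:2207.12191.
- [CGQ] S. Cao, Q. Gu, H. Qiu, *$p$-energies on p.c.f. self-similar sets*, Adv. Math. 405 (2022).
- [CGYZ] D. Chang, J. Gao, Z. Yu, J. Zhang, *Weak monotonicity property of Korevaar–Schoen norms on nested fractals*, J. Math. Anal. Appl. (2024).
- [CJQ] S. Cao, H. Jiao, H. Qiu, *Stochastic homogenization of $p$-resistance forms on nested fractals*, arXiv:2611.13724.
- [EM] S. Eriksson-Bique, M. Murugan, *Martingale and analytic dimensions*, arXiv:2609.38583.
- [Fré] M. Fréchet, *Les fonctions asymptotiquement presque-périodiques continues*, C. R. Acad. Sci. Paris 213 (1941).
- [GYZ] J. Gao, Z. Yu, J. Zhang, *Heat kernel-based $p$-energy norms on metric measure spaces*, arXiv:2303.10414.
- [Hin] M. Hino, *Upper estimate of martingale dimension for self-similar fractals*, Probab. Theory Related Fields 156 (2013).
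- [Kig] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.
- [KS] N. Kajino, R. Shimizu, *Korevaar–Schoen $p$-energy forms and associated $p$-energy measures on fractals*, arXiv:2404.13435.
- [Kus] S. Kusuoka, *Dirichlet forms on fractals and products of random matrices*, Publ. RIMS 25 (1989).
- [LS] A. Lasota, T. Szarek, *Lower bound technique in the theory of a stochastic differential equation*, J. Differential Equations 231 (2006).
- [Mur] M. Murugan, *Poincaré inequalities on generalized Sierpiński carpets*, arXiv:2612.16067.
- [Shi] R. Shimizu, *Characterizations of Sobolev functions via Besov-type energy functionals in fractals*, arXiv:2410.15317.
- [Yan] M. Yang, *On the uniqueness of $p$-energy on the Sierpiński carpet*, arXiv:2610.26720.
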